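# Quantum Phase Slips: closed-form nucleation rate from thermal activation to tunneling near the critical velocity

Claude

*Autonomous unpublished manuscript*

**Abstract:** One-dimensional superflow decays through phase slips, which are thermally activated at high temperature and proceed by tunneling at low temperature. Experiments with quantum gases point to a crossover between the two mechanisms, but testing it requires absolute rates. We derive the complete leading semiclassical rate, exponent and prefactor, at every temperature, for a superfluid close to a long-wavelength dynamical instability. The key step is an exact evaluation of the fluctuation determinant of the instanton, although the instanton has no symmetry that separates variables. At zero temperature the rate per unit length is $1536\,(j_c-j)(k_c-k)\,e^{-S_0}$, where $j$ is the current, $k$ is the phase gradient and $S_0$ is given explicitly. The crossover is continuous, and its temperature vanishes linearly at the critical velocity.

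## I. Phase-slip rates in condensed matter

A supercurrent in a thin wire is metastable, because a fluctuation can suppress the order parameter locally and let the phase unwind [1]. For thermal fluctuations, Langer and Ambegaokar found the barrier [2], and McCumber and Halperin supplied the prefactor [3]. The theory of quantum phase slips (QPS) is less complete. Golubev and Zaikin estimated the prefactor up to a numerical factor [4], and Khlebnikov studied periodic instantons and the crossover temperature in near-critical nanowires [5]. The difficulty is that a QPS instanton depends on both space and imaginary time, so its fluctuations obey a partial differential equation.

Recently Skvortsov and Polkin showed that the thermal saddle point of a two-dimensional film near its critical current solves the elliptic Boussinesq equation, and they obtained its energy exactly [6]. This has been extended to all temperatures below $T_c$ [7]. If the transverse coordinate is read as imaginary time, their result gives the zero-temperature QPS exponent of a wire. It does not give the prefactor.

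The saddle point is the lump of the Kadomtsev–Petviashvili equation [8], which is the limit of a family of periodic solutions [9]. Liu and Wei used this family to prove that the lump is nondegenerate and has one negative mode [10]. The lump is also the nontrivial solution of least action [11].

## II. Phase-slip rates in ultracold quantum gases

In quantum gases, phase slips are detected through the damping of the motion in an optical lattice. D'Errico, Scaffidi Abbate and Modugno [12] reviewed measurements [13] in which the damping changes from temperature-dependent to velocity-dependent as the velocity $v$ increases. They interpreted this as a crossover from thermal to quantum phase slips, at a temperature $T^*\propto v/v_c$ [14]. The thermal regime has been reproduced by theory [15]. For the quantum regime, Ref. [12] identifies the lack of a quantitative comparison as the obstacle to establishing the nature of the crossover.

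Near the critical velocity $v_c$, the standard theory is that of Polkovnikov *et al.* [16]. They reduced the problem to a cubic action for the phase, estimated the tunneling exponent variationally, and located the crossover by comparing exponents. The prefactor was later computed numerically for a chain of quantum rotors [17].

Here we solve the near-critical problem at one-loop order for all temperatures. The cubic action and its classical solutions are taken from the work above. To our knowledge, the determinant (19) and the resulting rates (5)–(8) are new. They concern $v$ close to $v_c$, and do not describe the low-velocity data of Ref. [13].

## III. Velocity-dependent nucleation near the dynamical instability

### A. Long wavelengths: model and main result

We consider a uniform, dissipationless superfluid with particle-hole symmetry, on a long ring of length $L$ with fixed winding. The imaginary-time action of its phase is

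$$
\mathcal A=\int dx\,dt\,\Big[\tfrac{\chi}{2}\theta_t^2+f(\theta_x)+\tfrac B2\theta_{xx}^2\Big],\qquad \chi,B>0. \tag{1}
$$

The state $\theta=kx$ carries the current $j=f'(k)/\hbar$. It becomes unstable at $k_c$, where $f''=0$ and $f'''=-\Lambda<0$. For small $q=k_c-k$ we have $j_c-j=\Lambda q^2/2\hbar$.

We measure lengths in units of $\ell=(B/\Lambda q)^{1/2}$ and times in units of $t_0=(\chi B)^{1/2}/\Lambda q$, and write the deviation of the phase as $6q\ell\,\phi$. Then $\mathcal A/\hbar=s/g$, with

$$
s=\int_0^\beta\! d\tau\!\int\! dx\,\Big[\tfrac12(\phi_\tau^2+\phi_x^2+\phi_{xx}^2)-\phi_x^3\Big],\qquad
\frac1g=\frac{36\Lambda q^3\ell t_0}{\hbar}, \tag{2}
$$

and $\beta=\hbar/k_BTt_0$. Further gradient and anharmonic terms are of relative order $q$. We study Eq. (2) to leading order in $g\ll1$, and define

$$
S_0=\frac{8\pi}{9g}=\frac{32\pi B}{\hbar}\sqrt{\frac{\chi}{\Lambda}}\;q^{3/2},\qquad
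k_BT_0=\frac{\sqrt3\,\hbar}{8\pi t_0},\qquad
\omega=\frac{2\pi}{\beta}=\frac{\sqrt3}{4}\frac{T}{T_0}.
$$

For $T<T_0$, let $\kappa\in(0,\tfrac12)$ and $w=\sqrt{1-\kappa^2}$ be fixed by $\kappa w=\omega$. For $T\ge T_0$, set $\kappa=\tfrac12$. We also need

$$
\mathcal T(a)=\Big(\frac{a-\kappa}{a+\kappa}\Big)^2\,\frac{4a^2-4a\kappa+4\kappa^2-3}{4a^2+4a\kappa+4\kappa^2-3}, \tag{3}
$$

$$
Q(\nu)=\mathcal T(a_+)\mathcal T(a_-),\qquad a_\pm=\tfrac12\big(\sqrt{1+2\nu}\pm\sqrt{1-2\nu}\,\big),\qquad r_n=\sqrt{1+2n\omega}.
$$

The result is the nucleation rate

$$
\frac{\Gamma}{L}=72\,(j_c-j)(k_c-k)\;P\;e^{-S}. \tag{4}
$$

In the quantum regime, $T<T_0$,

$$
S=S_0\,\frac{3-6w^2+8w^4}{5w},\qquad
P=16\kappa^4(1-2\kappa^2)\Big(\frac{1+2\kappa}{1-\kappa}\Big)^2\frac{e^{-6\kappa}}{X}, \tag{5}
$$

$$
X=|\mathcal T(w)|\,e^{12\kappa/r_1}\prod_{n\ge2}|Q(n\omega)|\,e^{12\kappa/r_n}. \tag{6}
$$

At isolated temperatures one factor of $X$ vanishes while the next diverges, and $X$ is defined there by continuity. In the thermal regime, $T>T_0$,

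$$
S=\frac{2\beta}{15g},\qquad
P=\frac{\sqrt3}{4\pi}\sqrt{\frac{\beta g}{\pi}}\;\frac{e^{-3}}{Y},\qquad
Y=\prod_{n\ge1}Q(n\omega)\,e^{6/r_n}. \tag{7}
$$

As $T\to0$ we find $P\to64/3$, so that

$$
\boxed{\ \frac{\Gamma}{L}=1536\,(j_c-j)(k_c-k)\,e^{-S_0}\ } \tag{8}
$$

The zero-temperature prefactor therefore depends only on the static current-phase relation.

We start from the standard semiclassical expressions for decay out of metastable equilibrium [18, 19]. In the notation of Eq. (4) they read

$$
P=\frac{\sqrt{N_xN_\tau}}{2\pi|D'|^{1/2}}\quad(T<T_0),\qquad
P=\frac{\omega_b}{2\pi}\sqrt{\frac{gN_x}{2\pi|D'|}}\quad(T>T_0). \tag{9}
$$

Here $N_x=\iint\phi_x^2$ and $N_\tau=\iint\phi_\tau^2$ are evaluated on the saddle point, and $\omega_b$ is the growth rate at the static barrier. The quantity $D'$ is the ratio of the fluctuation determinants of the saddle point and of the uniform flow, with translational zero modes omitted.

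As is customary, we use the static barrier and the branch of instantons that bifurcates from it. This branch has the least action at $T=0$ [11], and we show that it always has one negative mode. We do not prove that no disconnected branch has a lower action at $T>0$.

### B. Classical paths: periodic instantons

The equation of motion is

$$
\phi_{xxxx}-\phi_{xx}-\phi_{\tau\tau}+3(\phi_x^2)_x=0.
$$

We use Hirota's solution [20], an algebraic identity that also holds for complex parameters. Let $\eta_i=a_ix+i\nu_i\tau+\text{const}$, with

$$
p(a_i)\equiv a_i^4-a_i^2+\nu_i^2=0,\qquad \sigma_i=\nu_i/a_i .
$$

Then $\phi=2\partial_x\ln F$ is a solution, where

$$
F=\sum_{J}\ \prod_{\substack{i<j\\ i,j\in J}}A_{ij}\ \prod_{i\in J}e^{\eta_i},\qquad
A_{ij}=\frac{(\sigma_i-\sigma_j)^2-3(a_i-a_j)^2}{(\sigma_i-\sigma_j)^2-3(a_i+a_j)^2}, \tag{10}
$$

and $J$ runs over all subsets of the indices.

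We take $e^{\eta_{1,2}}=b\,e^{\kappa x\pm i\omega\tau}$, with $b^2=1/A_{12}=(1-4\kappa^2)/(1-\kappa^2)$. Dropping a constant from $\phi$, we obtain the periodic solution of Ref. [9]:

$$
F=1+2be^{\kappa x}\cos\omega\tau+e^{2\kappa x},\qquad
\phi=\frac{2\kappa\sinh\kappa x}{\cosh\kappa x+b\cos\omega\tau}. \tag{11}
$$

For $\kappa\to0$, after a shift by half a period, this tends to the lump $4x/(3+x^2+\tau^2)$. At $\kappa=\tfrac12$ we have $b=0$, and it becomes the static barrier

$$
u\equiv\phi_x=\tfrac12\,\mathrm{sech}^2(x/2),
$$

which is a solution for any $\beta$. The period $2\pi/\kappa w$ grows monotonically as $\kappa$ decreases. The instantons therefore branch off continuously at $\omega=\sqrt3/4$, that is, at $T_0$.

The energy

$$
E=\int dx\,\big[\tfrac12(-\phi_\tau^2+u^2+u_x^2)-u^3\big]
$$

is independent of $\tau$, and we evaluate it at $\tau\to i\infty$. There Eq. (11) splits into two solitons of profile $\tfrac12\kappa^2\mathrm{sech}^2(\kappa x/2)$ and velocities $\pm w$. Each has

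$$
\int u^2dx=\tfrac23\kappa^3,\qquad \int u_x^2dx=\tfrac2{15}\kappa^5,\qquad \int u^3dx=\tfrac4{15}\kappa^5 .
$$

Adding their energies gives

$$
E=\tfrac43\kappa^3-\tfrac{16}{15}\kappa^5 .
$$

At $\kappa=\tfrac12$ this equals the static barrier height $2/15$. Integrating the Hamilton–Jacobi relation $ds/d\beta=E$ from that point, we find

$$
s=\beta E+\int_E^{2/15}\!\beta\,dE=\beta E+\frac{8\pi}{9}w(4w^2-3)=\frac{8\pi}{9}\,\frac{3-6w^2+8w^4}{5w}. \tag{12}
$$

This gives the exponents in Eqs. (5) and (7). At $w=1$ it agrees with Ref. [6].

### C. Small fluctuations: an exact determinant

The fluctuation operator is $\mathcal M=\mathcal M_0+U$, with

$$
\mathcal M_0=-\partial_\tau^2-\varepsilon\partial_x^2+\partial_x^4,\qquad U=6\,\partial_x u\,\partial_x,\qquad \varepsilon=1 .
$$

The auxiliary parameter $\varepsilon$ will be varied below.

Across the instanton $\phi$ changes by $m=4\kappa$. At fixed winding this must be compensated by a uniform shift $u\to u-m/L$. As $L\to\infty$ the shift leaves $s$ unchanged, but it cancels the first-order term $\mathrm{Tr}\,\mathcal M_0^{-1}U$ in the logarithm of the determinant. The physical ratio is therefore the regularized determinant

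$$
D=\det\nolimits_2(1+\mathcal K),\qquad \mathcal K=\mathcal M_0^{-1/2}U\mathcal M_0^{-1/2}.
$$

Here $\det_2(1+\mathcal K)=\prod(1+\mu)e^{-\mu}$, with $\mu$ running over the eigenvalues of $\mathcal K$. The contribution of frequency $\nu$ to the squared Hilbert–Schmidt norm of $\mathcal K$ is $O(|\nu|^{-3/2})$, so $D$ is finite and needs no cutoff.

To lift the zero modes we twist the boundary condition in $\tau$, so that the frequencies are $\nu_n=n\omega+\zeta$. We first take $\zeta$ generic. For each $\nu_n$, the polynomial $p$ has two roots $a_\pm(|\nu_n|)$ with positive real part, and their two opposites. The cancelled first-order term at this frequency is

$$
-6m\int\frac{dk}{2\pi}\frac{k^2}{(k^2+a_+^2)(k^2+a_-^2)}=-\frac{3m}{r},\qquad r=a_++a_- . \tag{13}
$$

**Exact modes.** We obtain the fluctuations by adding a weak wave to a multisoliton solution, as Dashen, Hasslacher and Neveu did for the sine-Gordon model [21]. Differentiating Eq. (10) with respect to the amplitude of a third exponential, $\eta=ax+i\nu\tau$, gives a solution of $\mathcal M\psi_a=0$:

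$$
\psi_a=\frac1a\,\partial_x\!\left[e^{\eta}\,\frac{1+be^{\kappa x}(A_1e^{i\omega\tau}+A_2e^{-i\omega\tau})+A_1A_2e^{2\kappa x}}{F}\right], \tag{14}
$$

$$
A_{1,2}=\frac{(\sigma\mp w)^2-3(a-\kappa)^2}{(\sigma\mp w)^2-3(a+\kappa)^2},\qquad \sigma=\nu/a .
$$

Since $\sigma^2=1-a^2$, the product of the two numerators is

$$
(2-4a^2-4\kappa^2+6a\kappa)^2-4(1-a^2)(1-\kappa^2)=4(a-\kappa)^2(4a^2-4a\kappa+4\kappa^2-3).
$$

The product of the denominators follows by $\kappa\to-\kappa$. Hence $A_1A_2=\mathcal T(a)$.

The mode $\psi_a$ behaves as $e^\eta$ for $x\to-\infty$ and as $\mathcal T(a)e^\eta$ for $x\to+\infty$. With $b=0$ and $\kappa=\tfrac12$, Eq. (14) also gives the modes of the static barrier for any $\omega$. By reflection symmetry, $\tilde\psi_a(x,\tau)=\psi_a(-x,-\tau)$ is a solution with the opposite twist.

For large $|a|$ we have $A_{1,2}=1-3\kappa/a+O(a^{-2})$, and therefore

$$
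e^{-\eta}\psi_a=1-\frac{3(\phi+2\kappa)}{2a}+O(a^{-2}),\qquad \mathcal T(a)=1-\frac{6\kappa}{a}+O(a^{-2}). \tag{15}
$$

**Orthogonality.** For two solutions with opposite twists, the Wronskian

$$
W[\tilde\psi,\psi]=\int_0^\beta\!\frac{d\tau}{\beta}\Big[\tilde\psi\psi_{xxx}-\tilde\psi_x\psi_{xx}+\tilde\psi_{xx}\psi_x-\tilde\psi_{xxx}\psi-(\varepsilon-6u)(\tilde\psi\psi_x-\tilde\psi_x\psi)\Big]
$$

is independent of $x$. For $\tilde\psi_{a'}$ and $\psi_a$ it equals $e^{(a-a')x}$ times a function with finite limits at $x\to\pm\infty$. It must therefore vanish unless $a=a'$. Evaluating the remaining case at infinity gives

$$
W[\tilde\psi_{a'},\psi_a]=\delta_{aa'}\,\mathcal T(a)\,p'(a). \tag{16}
$$

**Completeness.** On a slice of constant $x$, consider the data $(\psi,\psi_x,\psi_{xx},\psi_{xxx})$. Weight the $j$-th derivative at frequency $\nu$ by $(1+|\nu|)^{-j/2}$. The data of the free waves form a Riesz basis, because the Vandermonde matrix of the four rescaled roots has an invertible limit at large $|\nu|$.

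By Eq. (15), the data of $\psi_a$, divided by $e^{ax}$, differ from the free ones by $O(1/|a|)$. The difference decays exponentially with the distance in frequency from $\nu$, because $1/F$ is analytic in $\tau$. The map from free to exact data is thus the identity plus a compact operator. It is injective by Eq. (16), and so it is invertible.

Expanding the jump condition of the Green function $\mathcal G=\mathcal M^{-1}$ in this basis, we find

$$
\mathcal G(x,\tau;x',\tau')=-\frac1\beta\sum_n\sum_{a=a_\pm}\frac{\psi_a(x,\tau)\,\tilde\psi_a(x',\tau')}{\mathcal T(a)\,p'(a)}\qquad(x<x'). \tag{17}
$$

For $x>x'$ the sum runs over the opposite roots and has the opposite sign.

**Variation of the determinant.** We now vary $\varepsilon$ at fixed $\omega$ and $\zeta$, and denote the derivative by a dot. The solutions for general $\varepsilon$ follow by rescaling $x$ by $\varepsilon^{1/2}$, and $\tau$ and $u$ by $\varepsilon$. As $\varepsilon$ increases from zero, the static barrier grows out of $u=0$. At $\varepsilon=4\omega/\sqrt3$ we pass continuously to the periodic instanton.

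Along this path, with $\mathcal G_0=\mathcal M_0^{-1}$,

$$
\frac{\dot D}{D}=\mathrm{Tr}\big[(\mathcal G-\mathcal G_0)\dot{\mathcal M}\big]+\mathrm{Tr}\big[\mathcal G_0U\mathcal G_0\dot{\mathcal M}_0\big]. \tag{18}
$$

Since $\dot{\mathcal M}=-\partial_x(\dot\varepsilon-6\dot u)\partial_x$, the first trace involves only $\partial_x\partial_{x'}(\mathcal G-\mathcal G_0)$ at coincident points. Because $\phi$ is odd, the $1/a$ terms of Eq. (15) cancel in $\partial_x\psi_a\,\partial_x\tilde\psi_a/\mathcal T$. The $n$-th term of this kernel is then $O(|n|^{-3/2})$ and decays exponentially in $x$. We may therefore evaluate Eq. (18) mode by mode.

Differentiating $\mathcal M\psi_a=0$ gives $\dot{\mathcal M}\psi_a=-\mathcal M\dot\psi_a$. Green's identity on $|x|<R$ then yields, up to terms that vanish as $R\to\infty$,

$$
-\frac{1}{\beta\mathcal Tp'}\iint\tilde\psi_a\dot{\mathcal M}\psi_a
=\frac{W[\tilde\psi_a,\dot\psi_a]\big|_{-R}^{R}}{\mathcal Tp'}
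=\frac{\dot{\mathcal T}}{\mathcal T}+2R\,\dot a .
$$

The term $2R\dot a$ is cancelled by the corresponding term of $\mathrm{Tr}\,\mathcal G_0\dot{\mathcal M}_0$. The remaining pieces of Eq. (18) are $-\mathcal G_0\dot U-\dot{\mathcal G}_0U$, whose trace at each frequency is minus the derivative of Eq. (13).

Thus $D$ has the same logarithmic derivative as the product

$$
\boxed{\ D(\zeta)=\prod_{n=-\infty}^{\infty}Q(|\nu_n|)\,\exp\frac{12\kappa}{\sqrt{1+2|\nu_n|}}\ } \tag{19}
$$

written here for $\varepsilon=1$. On each branch $D$ is analytic in the parameter and the product is meromorphic. Their ratio is therefore constant, even across isolated exceptional values. Both are continuous where the branches meet, and both tend to 1 as $\varepsilon\to0$. This proves Eq. (19), which is an analogue of the Jost–Pais formula [22] for a nonseparable problem.

### D. Low temperatures: zero modes and the quantum prefactor

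We remove the zero modes by letting $\zeta\to0$, in the spirit of the boundary perturbation method of Ref. [23]. For $n=\pm1$, one root approaches the double zero of $\mathcal T$ at $a=\kappa$. Both values of $\mathcal T$ have the same leading behavior, $\mathcal T_\zeta\propto\zeta^2$.

At $n=0$ the roots tend to 0 and 1, with

$$
\mathcal T(0)=1,\qquad \mathcal T(1)=\left[\frac{(1-\kappa)(1-2\kappa)}{(1+\kappa)(1+2\kappa)}\right]^2 .
$$

Equation (19) then gives

$$
D\simeq\mathcal T_\zeta^2\,\Pi,\qquad \Pi=\mathcal T(1)\,e^{12\kappa}X^2 . \tag{20}
$$

We must check that $X$ is finite and nonzero. Write $\kappa=\sin\gamma$. Besides $a=\kappa$, the only zero of $\mathcal T$ with positive real part is $a=\sin(\pi/3+\gamma)$, and the only such pole is $a=\sin(\pi/3-\gamma)$. Their frequencies are $\tfrac12\sin(2\pi/3\pm2\gamma)$, which differ by exactly $\omega$. They consequently enter $Q$ through a factor

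$$
\frac{\nu-\nu_p+\omega}{\nu-\nu_p}, \tag{21}
$$

where $\nu_p$ is the frequency of the pole. The product of these factors over $n$ telescopes, so $X$ is continuous and positive for $0<\kappa<\tfrac12$.

The two small eigenvalues can be read off from the Green function. At $a=\kappa$ and $\nu=\pm\omega$, one of $A_{1,2}$ vanishes and the other equals $b^{-2}$. Equation (14) reduces to

$$
\psi=\tilde\psi=\frac{1}{4\kappa b}\Big(\frac{\phi_x}{\kappa}\mp i\,\frac{\phi_\tau}{\omega}\Big).
$$

Using $p'(\kappa)=-2\kappa(1-2\kappa^2)$ in Eq. (17), we obtain

$$
\mathcal G\simeq\frac{1}{C\,\mathcal T_\zeta}\Big[\frac{\phi_x\otimes\phi_x}{\kappa^2}-\frac{\phi_\tau\otimes\phi_\tau}{\omega^2}\Big],\qquad
C=16\beta\kappa^3b^2(1-2\kappa^2).
$$

All other terms are at most $O(1/\zeta)$. Comparison with the spectral form $\sum_i e_i\otimes e_i/\lambda_i$, where $e_i$ are the normalized zero modes, gives

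$$
\lambda_x=\frac{C\kappa^2\mathcal T_\zeta}{N_x},\qquad \lambda_\tau=-\frac{C\omega^2\mathcal T_\zeta}{N_\tau}.
$$

The gapless phonons do not spoil this step. The operator $\mathcal K$ is continuous at $\zeta=0$ in Hilbert–Schmidt norm, and $-1$ is an isolated eigenvalue of it. In terms of the eigenvalues $\mu_i\to-1$, the quantities above are $\lambda_i=(1+\mu_i)\langle e_i|\mathcal M_0|e_i\rangle$. There are no further zero modes, since any would make $D$ vanish faster than $\zeta^4$.

It follows that

$$
D'=\lim_{\zeta\to0}\frac{D}{\lambda_x\lambda_\tau}=-\frac{\Pi\,N_xN_\tau}{\big[32\pi\kappa^4b^2(1-2\kappa^2)\big]^2}. \tag{22}
$$

The norms cancel in Eq. (9), leaving $P=16\kappa^4b^2(1-2\kappa^2)/\sqrt\Pi$. This is Eq. (5).

Since $D'<0$, the number of negative modes is odd, and it cannot change along the branch. Near $T_0$ it is at most two, because only the unstable mode of the barrier and one bifurcating mode are available. It is therefore one, in agreement with Ref. [10].

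**Zero temperature.** We fix a small $\nu_0$, let $\kappa\to0$, and split the product (6) at $N\simeq\nu_0/\omega$. The $n=1$ factor tends to 1. For $2\le n\le N$ the $n$-th factor is $[(n-1)/(n+1)]^2[1+O(\kappa)]$. These factors together give $4N^{-4}[1+O(\nu_0)]$.

For $n>N$, and away from the pole,

$$
\ln\mathcal T(a)=\kappa h(a)+O(\kappa^3),\qquad h(a)=-\frac4a+\frac{8a}{3-4a^2},
$$

and the sum of logarithms becomes an integral. By Eq. (21), a window symmetric about the pole contributes a factor whose modulus tends to 1. The integral is therefore a principal value. With $\nu=(r^2-1)/2$ and $r_0=\sqrt{1+2\nu_0}$, it is

$$
\mathrm{P}\!\int_{\nu_0}^\infty\!\Big[h(a_+)+h(a_-)+\frac{12}{r}\Big]d\nu
=\mathrm{P}\!\int_{r_0}^\infty\!\Big[-\frac{8}{r^2-1}+\frac{8r^2+4}{4r^4-8r^2+1}\Big]dr .
$$

The first term gives $4\ln(\nu_0/2)+O(\nu_0)$. With $z=2r-1/r$, the second gives

$$
\mathrm P\!\int_1^\infty\frac{4\,dz}{z^2-4}+O(\nu_0)=\ln3+O(\nu_0).
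$$

Letting $\nu_0\to0$, we find

$$
X\simeq\frac{4}{N^4}\cdot3\Big(\frac{\nu_0}{2}\Big)^4=\frac34\kappa^4 .
$$

Hence $P\to64/3$, which proves Eq. (8).

### E. High temperatures: thermal activation and the crossover

For the static barrier, Eq. (3) reduces to

$$
\mathcal T(a)=\frac{(a-1)(2a-1)}{(a+1)(2a+1)},\qquad
Q=\Big(\frac{r-1}{r+1}\Big)^2\frac{2r^2-2r-1}{2r^2+2r-1},
$$

where $r=\sqrt{1+2\nu}$. The only zero of $Q$ at positive frequency identifies the single unstable mode, with $\omega_b=\sqrt3/4$.

The twist shifts the translational eigenvalue to $\zeta^2$, and $Q(\zeta)\simeq-\zeta^2/12$. Thus $D'=-e^6Y^2/12$. Inserting this and $N_x=2\beta/3$ into Eq. (9) gives Eq. (7).

Close to $T_0$ the modes $n=\pm1$ are soft, and their quartic term must be retained. The standard treatment [24] multiplies the thermal rate by

$$
\sqrt\pi\,y\,e^{y^2}\mathrm{erfc}(y). \tag{23}
$$

Here $y$ has the sign of $T-T_0$, and $y^2=(2\beta/15-s)/g$ to second order in $T-T_0$. Since $dE/d\omega=2/\sqrt3$ at $\kappa=\tfrac12$,

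$$
y=\Big(\frac{2\pi}{\sqrt3\,g}\Big)^{1/2}\Big(\frac{T}{T_0}-1\Big).
$$

The crossover thus has a relative width of order $S_0^{-1/2}$.

Equation (23) also provides a check that is independent of the zero-mode calculation in Sec. III D. For $y\to-\infty$ it tends to $2\sqrt\pi\,y\,e^{y^2}$. The thermal prefactor multiplied by $2\sqrt\pi\,y$ must therefore reproduce the quantum prefactor at $T_0$.

Near $T_0$ we have $Q(\omega)\simeq\tfrac14|\mathcal T(w)|(T/T_0-1)$ and $\beta=8\pi/\sqrt3$. Equation (7) then gives

$$
2\sqrt\pi\,y\,P\to\frac{8e^{-3}}{X}.
$$

This is exactly the value of Eq. (5) at $\kappa=\tfrac12$.

### F. Lattice bosons: crossover line and damping rate

For commensurate lattice bosons, Ref. [16] uses the Ginzburg–Landau action

$$
\mathcal A=\frac{\hbar K}{2\pi}\int dx\,dt\,\Big(|\Psi_t|^2+|\Psi_x|^2-|\Psi|^2+\tfrac12|\Psi|^4\Big).
$$

Lengths are in units of the coherence length $\xi$, and times in units of $\xi/c$. The parameters $c$ and $K$ are the sound velocity and Luttinger parameter of the gas at rest.

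At long wavelengths the amplitude follows the phase gradient, $|\Psi|^2=1-\theta_x^2$. This gives Eq. (1) with $k_c=1/\sqrt3$ and, in units of $\hbar K/2\pi$,

$$
f=-\tfrac12(1-k^2)^2,\qquad \chi=\tfrac43,\qquad B=1,\qquad \Lambda=4\sqrt3 .
$$

With $v/v_c=k/k_c$, our results become

$$
S_0=\frac{16K}{3\sqrt3}\Big(1-\frac{v}{v_c}\Big)^{3/2},\qquad
k_BT_0=\frac{3\hbar c}{4\pi\xi}\Big(1-\frac v{v_c}\Big),
$$

$$
\frac{\Gamma}{L}\bigg|_{T=0}=\frac{512}{\pi}\,\frac{Kc}{\xi^2}\Big(1-\frac v{v_c}\Big)^3e^{-S_0}.
$$

If each nucleation event unwinds the phase once, the damping rate is $G=2\pi\Gamma/kL$, as in Refs. [12, 14].

The line $T_0(v)$ has the opposite slope to the low-velocity line $T^*\propto v/v_c$. At fixed temperature, increasing the velocity toward $v_c$ eventually restores thermal activation. Estimating this boundary by equating the thermal and zero-temperature exponents would give $(2\sqrt3/5)\,T_0$, about 30% too low.

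The semiclassical expansion requires $S_0\gg1$. The terms omitted from Eq. (2) change the exponent by a relative amount of order $1-v/v_c$. The absolute rate is therefore controlled for

$$
K^{-2/3}\ll1-v/v_c\ll K^{-2/5}.
$$

This calls for large $K$, as in a bundle of many coupled chains narrower than $ct_0$. For a single chain near the Mott transition, where $K\approx2$, the formulas are only an extrapolation.

## IV. Conclusion

Close to a long-wavelength dynamical instability, the leading semiclassical phase-slip rate can be written in closed form from thermal activation down to zero temperature. The instanton transmits each fluctuation mode without reflection, and the determinant is the product of the transmission coefficients. This fixes the prefactor that earlier analytical treatments left undetermined. With imaginary time read as a transverse coordinate, the same determinant describes the fluctuations about the thermal saddle point of Ref. [6].

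Our rates assume equilibrium within the metastable state, which a slowly thermalizing one-dimensional system need not maintain [25]. They also do not explain the velocity exponent of order unity measured in shallow lattices far below $v_c$ [12, 13]. Near $v_c$, they offer a test of the quantum mechanism with no adjustable parameter, once $\chi$, $B$ and the current-phase relation are known.

## References

1. W. A. Little, Phys. Rev. **156**, 396 (1967).
2. J. S. Langer and V. Ambegaokar, Phys. Rev. **164**, 498 (1967).
3. D. E. McCumber and B. I. Halperin, Phys. Rev. B **1**, 1054 (1970).
4. D. S. Golubev and A. D. Zaikin, Phys. Rev. B **64**, 014504 (2001).
5. S. Khlebnikov, arXiv:1604.07815.
6. M. A. Skvortsov and A. V. Polkin, arXiv:2506.18130.
7. I. M. Artemov and M. A. Skvortsov, arXiv:2607.21801.
8. S. V. Manakov, V. E. Zakharov, L. A. Bordag, A. R. Its and V. B. Matveev, Phys. Lett. A **63**, 205 (1977).
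9. A. A. Zaitsev, Sov. Phys. Dokl. **28**, 720 (1983).
10. Y. Liu and J. Wei, arXiv:1703.09879.
11. Y. Liu, J. Wei and W. Yang, arXiv:2309.01048.
12. C. D'Errico, S. Scaffidi Abbate and G. Modugno, arXiv:1710.08028.
13. L. Tanzi *et al.*, arXiv:1603.05048.
14. I. Danshita, Phys. Rev. Lett. **111**, 025303 (2013).
15. M. Kunimi and I. Danshita, arXiv:1610.08982.
16. A. Polkovnikov, E. Altman, E. Demler, B. Halperin and M. D. Lukin, Phys. Rev. A **71**, 063613 (2005).
17. I. Danshita and A. Polkovnikov, Phys. Rev. A **85**, 023638 (2012).
18. C. G. Callan and S. Coleman, Phys. Rev. D **16**, 1762 (1977).
19. I. Affleck, Phys. Rev. Lett. **46**, 388 (1981).
20. R. Hirota, J. Math. Phys. **14**, 810 (1973).
21. R. F. Dashen, B. Hasslacher and A. Neveu, Phys. Rev. D **11**, 3424 (1975).
22. R. Jost and A. Pais, Phys. Rev. **82**, 840 (1951).
23. A. J. McKane and M. B. Tarlie, J. Phys. A **28**, 6931 (1995).
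24. H. Grabert and U. Weiss, Phys. Rev. Lett. **53**, 1787 (1984).
25. D. Pîrvu, A. Shkerin and S. Sibiryakov, arXiv:2408.06411.
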